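\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}

\title[Flocking with normalized weights and time delay]{A short proof of flocking for the Cucker-Smale model with normalized weights and time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the flocking theorem of Choi and Haskovec for the delayed Cucker-Smale system with normalized weights, in a corrected form. It rests on one integral inequality for the velocity diameter. Integrating this inequality confines the particles, and inserting an exponential gives an explicit decay rate. A correction is unavoidable, since the original statement fails for two particles and for position histories that do not match the velocity histories. Apart from these cases we recover the original statement, with one exception. For an integrable influence function and finitely many particle numbers, our threshold may be lower than the one originally claimed. It is never lower than the later threshold of Choi and Pignotti.
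\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the model of Cucker and Smale \cite{CS}, each of $N$ agents steers its velocity towards those of the others. Motsch and Tadmor \cite{MT1} normalized the interaction so that the weights used by each agent add up to one. Choi and Haskovec \cite{CH} studied this mechanism with a communication delay $\tau>0$. In their system the positions and velocities $x_i,v_i\in\R^d$, $i=1,\dots,N$, satisfy
\begin{equation}\label{model}
 \dot x_i(t)=v_i(t),\qquad
 \dot v_i(t)=\sum_{k=1}^N\phi_{ik}(t)\bigl(v_k(t-\tau)-v_i(t)\bigr),\qquad t>0,
\end{equation}
with the weights
\begin{equation}\label{weights}
 \phi_{ik}(t)=\frac{\psi(|x_k(t-\tau)-x_i(t)|)}{\sum_{l\ne i}\psi(|x_l(t-\tau)-x_i(t)|)}\quad\text{for }k\ne i,
 \qquad \phi_{ii}(t)=0.
\end{equation}
The histories of $x_i$ and $v_i$ on $[-\tau,0]$ are given continuous functions.

\begin{assumption}
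The influence function $\psi:[0,\infty)\to(0,1]$ is nonincreasing and Lipschitz continuous, and $\psi(0)=1$.
\end{assumption}

We write
\[
 d_X(t):=\max_{i,j}|x_i(t)-x_j(t)|,\qquad d_V(t):=\max_{i,j}|v_i(t)-v_j(t)|,
\]
and measure the initial velocities by
\[
 R_v:=\max_i\max_{[-\tau,0]}|v_i|,\qquad
 M:=\max_{[-\tau,0]}d_V,\qquad
 D:=d_V(0)+\int_{-\tau}^0d_V(s)\dd s.
\]

\begin{definition}
A global solution \emph{flocks with rate} $C>0$ if
\[
 \sup_{t\ge0}d_X(t)<\infty\qquad\text{and}\qquad d_V(t)\le Me^{-Ct}\quad\text{for }t\ge0.
\]
\end{definition}

The main result of Choi and Haskovec \cite[Theorem 2.1]{CH} asserts that the solution is global and flocks, with a rate independent of $N$, whenever
\begin{equation}\label{CH}
 D<\int_{d_X(-\tau)+R_v\tau}^\infty\psi(s)\dd s.
\end{equation}
Their proof uses a velocity bound obtained by contradiction, a lemma on convex hulls, differential inequalities for the nonsmooth functions $d_X$ and $d_V$, a Lyapunov functional in the spirit of Ha and Liu \cite{HL}, and a Halanay-type lemma. Choi and Pignotti \cite{CP} follow the same route for distributed delays. Haskovec \cite{H} replaces the functional by a bootstrap, under a different condition on the data, and keeps the other four ingredients. Rodriguez Cartabia \cite{RC} treats weights without normalization and nonintegrable $\psi$.

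The assertion of \cite{CH} cannot be proved literally. It is false for $N=2$, and it is false without some relation between the histories of $x_i$ and $v_i$. Moreover, its key inequality \cite[Lemma 2.3]{CH} overlooks that $\phi_{ii}=0$, and fails for every $N\ge2$. We verify these three facts in Section \ref{sec:ex}. The papers \cite{CP,H} account for the zero diagonal by a factor $\frac{N-2}{N-1}$. In \cite[Remark 2.1]{CP} this factor multiplies the right-hand side of \eqref{CH}.

We prove the theorem for all $N\ge3$ with the integrand
\[
 \psi_N:=\frac{2(N-2)\psi}{N+(N-2)\psi},\qquad\text{which satisfies}\qquad \frac{N-2}{N-1}\,\psi\le\psi_N<1.
\]
This function is nonincreasing on $[0,\infty)$, and it increases with $N$ to $2\psi/(1+\psi)\ge\psi$. Call the histories \emph{compatible} if $\dot x_i=v_i$ on $[-\tau,0]$. For such histories our condition follows from that of \cite{CP}. We also obtain the original statement, with \eqref{CH} unchanged, in the following cases:
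\begin{itemize}
\item for all $N\ge3$, if $\psi$ is not integrable;
\item for $N=3$ and all $N\ge N_\psi$, if $\psi$ is integrable, where $N_\psi$ is explicit, depends only on $\psi$, and is at most $9$ for the kernels $(1+s^2)^{-\beta}$;
\item for all $\psi$ and all $N\ge2$, if the term $k=i$ is kept in \eqref{weights}, as the argument of \cite{CH} tacitly assumes.
\end{itemize}
One case of the original assertion is not proved here: the weights \eqref{weights} with integrable $\psi$ and $4\le N<N_\psi$, for compatible data that satisfy \eqref{CH} with $\psi$ but not with $\psi_N$. For that case we know neither a valid proof nor a counterexample.

Our strategy is to apply variation of constants before taking any maximum, and to evaluate $\psi$ at a primitive of $d_V$ instead of at $d_X$. This gives a closed integral inequality for $d_V$, from which both conclusions follow by direct computation. We need no derivatives of diameters, no Lyapunov functional, no Halanay lemma and no argument by contradiction.

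The individual tools are known. Variation of constants is used for related alignment models in \cite{HW,HRC}. The first half of Lemma \ref{lem} is Dobrushin's estimate \cite{D}, applied to flocking in \cite{MT2,CP}. The second half is a zero-diagonal version of a bound of Hopf \cite{Hopf}. The idea of balancing the velocity diameter against $\int\psi$ comes from \cite{HL}, and in the delayed setting from \cite{CH}.

Section \ref{sec:main} contains the theorem and its complete proof. Section \ref{sec:ex}, which that proof does not use, contains the counterexamples and the case $N=3$.

\section{Flocking in the discrete particle model}\label{sec:main}

Put $u_i(t):=\sum_k\phi_{ik}(t)v_k(t-\tau)$. The weights add up to one, so $\dot v_i=u_i-v_i$, that is,
\begin{equation}\label{voc}
 v_i(t)=e^{-t}v_i(0)+\int_0^te^{s-t}u_i(s)\dd s.
\end{equation}

\begin{remark}[Existence of global solutions]\label{rem:ex}
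Suppose that the solution exists on $[-\tau,n\tau]$ with all $|v_i|\le R_v$, as it does for $n=0$. On $[n\tau,(n+1)\tau]$ the system is then an ordinary differential equation, continuous in $t$ and locally Lipschitz in the unknowns. There $|u_i|\le R_v$, so \eqref{voc} gives $|v_i|\le R_v$, which excludes blow-up. By induction there is a unique global solution, and $|v_i|\le R_v$ at all times.
\end{remark}

To admit arbitrary continuous histories, we set
\[
 \delta:=\max_i\max_{t\in[-\tau,0]}\Bigl|x_i(t)-x_i(-\tau)-\int_{-\tau}^tv_i(s)\dd s\Bigr|,
 \qquad r_0:=d_X(-\tau)+R_v\tau+2\delta.
\]
For compatible histories $\delta=0$, and $r_0$ is the lower limit of integration in \eqref{CH}.

\begin{theorem}\label{thm}
Let $N\ge3$ and suppose that
\begin{equation}\label{cond}
 D<\int_{r_0}^\infty\psi_N(s)\dd s.
\end{equation}
Choose $r_*\in[r_0,\infty)$ with $D\le\int_{r_0}^{r_*}\psi_N(s)\dd s$. Then the solution of \eqref{model}--\eqref{weights} is global and satisfies, for all $t\ge0$,
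\[
 d_X(t)\le r_*,\qquad d_V(t)\le Me^{-Ct},\qquad\text{where}\quad C:=\frac{\psi_N(r_*)}{1+\tau}.
\]
\end{theorem}

\begin{remark}[Independence of $N$]
Since $\psi_N$ increases with $N$, the bounds obtained for one value of $N$ hold, with the same $r_*$ and $C$, for every larger system whose $D$ and $r_0$ are no larger.
\end{remark}

\begin{remark}[The original condition]
If $\psi$ is not integrable, then \eqref{cond} holds for all data and all $N\ge3$. Otherwise put
\[
 \mu:=\frac{\int_0^\infty\psi^2}{\int_0^\infty\psi}<1,\qquad N_\psi:=2+\frac2{1-\mu}.
\]
For $\delta=0$ and $N\ge N_\psi$, condition \eqref{CH} implies \eqref{cond}. Indeed, with $z:=\frac12\bigl(\frac{N-4}{N-2}-\psi\bigr)$ we have
\[
 \psi_N=\frac{\psi}{1-z}\ge\psi+z\psi.
\]
The inequality $N\ge N_\psi$ says that $\int_0^\infty z\psi\ge0$. Since $z$ can change sign only from negative to positive, also $\int_{r_0}^\infty z\psi\ge0$.

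For $\psi(s)=e^{-s}$ one finds $N_\psi=6$. For $\psi(s)=(1+s^2)^{-\beta}$ with $\beta>1/2$, the bound $\psi(s)^2\le\psi(\sqrt2\,s)$ gives $\mu\le1/\sqrt2$ and $N_\psi<9$.
\end{remark}

The proof of Theorem \ref{thm} uses one fact about weighted averages.

\begin{lemma}\label{lem}
If $|x_k(t-\tau)-x_i(t)|\le r$ for all $i,k$, then for all $i,j$,
\[
 |u_i(t)-u_j(t)|\le\bigl(1-\psi_N(r)\bigr)\,d_V(t-\tau).
\]
\end{lemma}

\begin{proof}
Let $i\ne j$, $m_k:=\min\{\phi_{ik},\phi_{jk}\}$ and $m:=\sum_km_k$. In the identity
\[
 u_i-u_j=\sum_k(\phi_{ik}-m_k)v_k(t-\tau)-\sum_k(\phi_{jk}-m_k)v_k(t-\tau),
\]
both sums have nonnegative coefficients of total mass $1-m$. Hence $|u_i-u_j|\le(1-m)\,d_V(t-\tau)$.

All values of $\psi$ in \eqref{weights} lie between $a:=\psi(r)$ and $1$. So any $p$ off-diagonal weights of one agent add up to at least
\[
 f(p):=\frac{ap}{ap+N-1-p},
\]
and $f$ is convex on $[0,N-1]$ because $a\le1$. Among the $N-2$ numbers $m_k$ with $k\ne i,j$, let $p$ be weights of agent $i$ and the others weights of agent $j$. Then
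\[
 m\ge f(p)+f(N-2-p)\ge2f\Bigl(\frac{N-2}2\Bigr)=\psi_N(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $t\ge0$ define
\[
 r(t):=r_0+\int_{-\tau}^{t-\tau}d_V(s)\dd s.
\]
Up to an error of norm at most $2\delta$, the vector $x_i(t)-x_k(t-\tau)$ equals
\[
 x_i(-\tau)-x_k(-\tau)+\int_{-\tau}^{t-\tau}(v_i-v_k)\dd s+\int_{t-\tau}^tv_i\dd s.
\]
Thus $|x_i(t)-x_k(t-\tau)|\le r(t)$, and in the same way $d_X(t-\tau)\le r(t)$. Subtracting two copies of \eqref{voc} and applying Lemma \ref{lem}, we obtain
\begin{equation}\label{key}
 d_V(t)\le e^{-t}d_V(0)+\int_0^te^{s-t}\bigl(1-\psi_N(r(s))\bigr)\,d_V(s-\tau)\dd s.
\end{equation}

\emph{Confinement.} Integrate \eqref{key} over $[0,T]$. Since $\int_s^Te^{s-t}\dd t\le1$ and $d_V(s-\tau)=\dot r(s)$,
\[
 \int_0^Td_V\le d_V(0)+\int_{-\tau}^{T-\tau}d_V-\int_{r_0}^{r(T)}\psi_N
 \le D+\int_0^Td_V-\int_{r_0}^{r(T)}\psi_N.
\]
Hence $\int_{r_0}^{r(T)}\psi_N\le D$, and so $d_X(T-\tau)\le r(T)\le r_*$ for all $T\ge0$.

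\emph{Decay.} From $r\le r_*$ and $0<C<1$ we get
\[
 1-\psi_N(r(s))\le1-C-C\tau\le(1-C)(1-C\tau)\le(1-C)e^{-C\tau}.
\]
The bound $d_V(t)\le Me^{-Ct}$ holds on $[-\tau,0]$. If it holds on $[-\tau,n\tau]$, then \eqref{key} gives, for $0\le t\le(n+1)\tau$,
\[
 d_V(t)\le Me^{-t}\Bigl(1+\int_0^t(1-C)e^{(1-C)s}\dd s\Bigr)=Me^{-Ct}.
\]
Induction on $n$ completes the proof.
\end{proof}

\begin{remark}[Weights with a diagonal term]
Suppose that the quotient in \eqref{weights} defines $\phi_{ik}$ for $k=i$ too, with the sum taken over all $l$. In Lemma \ref{lem} all $N$ indices then count, and $f(p)=ap/(ap+N-p)$. This gives $m\ge2f(N/2)=2a/(1+a)$, and nothing else changes. Theorem \ref{thm} therefore holds for all $N\ge2$ with $2\psi/(1+\psi)\ge\psi$ in place of $\psi_N$. In particular, \eqref{CH} suffices for compatible histories.
\end{remark}

\section{Systems with few particles}\label{sec:ex}

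\subsection{Two particles}
The following variant of \cite[Example 1]{RC} shows that $N=2$ must be excluded. Let $d=1$ and $\psi\equiv1$, so that \eqref{CH} holds for all data. The difference $w:=v_1-v_2$ solves $\dot w(t)=-w(t)-w(t-\tau)$. Take a history with $w=-1$ on $[-\tau,-\tau/2]$ that then rises linearly to $w(0)=1$. We get $w\equiv1$ on $[0,\tau/2]$. Since $M=1$, the bound $d_V(t)\le Me^{-Ct}$ fails for every $C>0$.

For general $N$, take the same history of $w$ with $v_2=\dots=v_N$. Then $d_V=|w|$ and $\dot w(t)=-w(t)-w(t-\tau)/(N-1)$, so that
\[
 \dot d_V=-d_V+\frac1{N-1}\qquad\text{on }(0,\tau/2).
\]
This contradicts \cite[Lemma 2.3]{CH}, which for $\psi\equiv1$ asserts that $\dot d_V\le-d_V$.

\subsection{Three particles}
For $N=3$ every solution flocks, as was predicted on heuristic and numerical grounds in \cite[Section 4.2]{CH}. To prove this we follow the range of the velocities over a delay interval, as in \cite{RC}.

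Fix a unit vector $\xi$ and $t_0\ge0$. Let $I$ be the smallest interval containing $\xi\cdot v_k(s)$ for all $k$ and $s\in[t_0-\tau,t_0]$, and let $\ell=\ell(t_0)$ be its length. The induction of Remark \ref{rem:ex} shows that all $\xi\cdot v_k$ stay in $I$ at later times. Two of the three numbers $\xi\cdot v_k(t_0)$ lie in the same half of $I$. After relabeling and possibly reversing $\xi$, the functions $h_k:=\max I-\xi\cdot v_k\ge0$ satisfy $h_1(t_0),h_2(t_0)\ge\ell/2$.

Since $\dot h_k\ge-h_k$, we have $h_1(t),h_2(t)\ge\frac\ell2e^{t_0-t}$ for $t\ge t_0$. The third particle averages over the other two only, so
\[
 h_3(t)\ge\int_{t_0+\tau}^te^{s-t}\,\frac\ell2\,e^{t_0+\tau-s}\dd s\ge\frac\ell2\,e^{t_0-t}\qquad\text{for }t\ge t_0+\tau+1.
\]
With $T:=2\tau+1$ it follows that $\ell(t_0+T)\le(1-\frac12e^{-T})\ell(t_0)$. As $\xi$ was arbitrary,
\[
 d_V(t)\le2R_v\bigl(1-\tfrac12e^{-T}\bigr)^{\lfloor t/T\rfloor}.
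\]
Thus $r$ and $d_X$ are bounded, and the decay step in the proof of Theorem \ref{thm} applies with $r_*:=\sup r$.

\subsection{Four particles}
We finally show that $\delta$ cannot be dropped from $r_0$. Let $d=1$, $\tau=1$ and $\psi(s)=e^{-s}$. Place two particles at $(x,v)$ and two at $(-x,-v)$, with the histories
\[
 x(s)=5(1+s),\qquad v(s)=\tfrac1{10},\qquad s\in[-1,0].
\]
Then $d_X(-1)=0$, $R_v=\frac1{10}$ and $D=\frac25<\frac23e^{-1/10}$. So \eqref{CH} holds, even with the factor $\frac{N-2}{N-1}$.

By uniqueness the symmetry persists, and
\[
 \dot v(t)=(1-\eta(t))\,v(t-1)-v(t),\qquad
 \eta:=\frac{4q}{1+2q},\qquad
 q(t):=\frac{\psi(|x(t)+x(t-1)|)}{\psi(|x(t)-x(t-1)|)}.
\]
The function $h:=1-10v$ vanishes on $[-1,0]$ and is nonnegative by Remark \ref{rem:ex}. It satisfies $\dot h(t)\le h(t-1)-h(t)+4q(t)$, and therefore $h(T)\le4\int_0^Tq$.

Suppose that $h$ reaches $\frac12$, for the first time at $T$. On $[0,T]$ we then have $v\ge\frac1{20}$, hence $x(t)\ge5+t/20$ and $q(t)=e^{-2x(t-1)}$. This yields
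\[
 h(T)\le4\int_0^1e^{-10t}\dd t+4\int_0^\infty e^{-10-t/10}\dd t\le\frac25+40e^{-10}<\frac12,
\]
a contradiction. Thus $d_V=2v>\frac1{10}$ at all times, and there is no flocking. The same argument applies to two equal groups for every even $N\ge4$, because $0\le\eta\le4q$ remains true.

\end{document}
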